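\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable,array}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Clt}{\operatorname{Cl}_{\mathrm t}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\qW}{q_W}
\newcommand{\qQ}{q_{\QQ}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\f}[2]{\tfrac{#1}{#2}}
\newcommand{\x}{{\cdot}}
\newcommand{\no}{\varnothing}

\title[Numerical types of Fano--Enriques threefolds]{Numerical types of Fano--Enriques threefolds\\ without a computer search}
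\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khrabrov showed by a computer enumeration that $\QQ$-Fano threefolds of index at least $2$ with torsion in
the class group have $176$ possible numerical types and $182$ possible graded Hilbert series. We prove this
by hand. A torsion class of prime order $p$ forces the index to be at most $24/(p+1)$. The points where such a
class is not Cartier can be determined separately from the rest of the basket, and the rest is then found from a
few linear conditions.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$.

\begin{definition}
A projective threefold $X$ is \emph{$\QQ$-Fano} if it is terminal and $\QQ$-factorial, has Picard number one, and
$-K_X$ is ample. It is \emph{Fano--Enriques} if in addition the torsion subgroup $\Clt(X)$ of $\Cl(X)$ is non-zero.
\end{definition}

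\begin{definition}
Write $\Cl(X)=\ZZ A\oplus\Clt(X)$ with $A$ ample. The class $A$ is unique up to a \emph{shift}, that is, up to adding
a torsion class. The \emph{$\QQ$-Fano index} $\qQ$ is defined by $-K_X\sim_\QQ\qQ A$, and the \emph{Fano--Weil index} $\qW$ is
the largest integer dividing $K_X$ in $\Cl(X)$. The \emph{graded Hilbert series} is
\[
P_X=\sum_{k\ge0}\ \sum_{\theta\in\Clt(X)}h^0(X,kA+\theta)\,t^k[\theta].
\]
Series which differ by an automorphism of the group or a shift of $A$ are identified.
\end{definition}

Numerical lists of $\QQ$-Fano threefolds of index at least $2$ go back to Suzuki and Brown
\cite{Suz04,BS07a,BS07b}. Caravantes \cite{Car08,Car07} listed the collections of points at which a torsion class can
fail to be Cartier. Prokhorov \cite{Pro22,Pro24} treated Fano--Enriques threefolds with $\qQ\ge5$, and those
with $\qW\ne\qQ$ and $\qQ\ge3$. The complete list for $\qQ\ge2$ is due to Khrabrov \cite{Khr26}. All of these lists were
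produced by computer.

\subsection{Results}
We give a direct proof of Khrabrov's classification. The basket of $X$ \cite{Rei87} is denoted by $\B(X)$.

\begin{theorem}[Khrabrov]\label{thm:main}
For a Fano--Enriques threefold $X$ with $\qQ\ge2$, the triple $(\B(X),\qQ,A^3)$ is one of the $176$ \emph{numerical types}
of Table~\ref{tab:main}. Each type determines a finite group $T_X$ and, up to automorphisms and shifts, a single
series $P_{T_X}\in\ZZ[T_X][[t]]$, such that $\Clt(X)$ embeds in $T_X$ and $P_X$ is the restriction of $P_{T_X}$ to
$\Clt(X)$. This leaves $182$ candidates for $P_X$, all different. Furthermore:
\begin{enumerate}
\item $\qQ$ is $2$, $3$, $4$, $5$ or $7$, for $139$, $21$, $9$, $5$ and $2$ types respectively;
\item $K_X+\qQ A\in\Clt(X)$, and $T_X$ is $\ZZ/2$, $\ZZ/3$, $\ZZ/4$, $\ZZ/5$, $\ZZ/6$, $(\ZZ/2)^2$ or $(\ZZ/3)^2$, for
$124$, $26$, $13$, $9$, $2$, $1$ and $1$ types respectively;
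\item $\qW=\qQ$ except for the $120$ types in the starred rows of the table, where $(\qW,\qQ)$ is $(1,2)$, $(1,3)$ or
$(1,4)$, for $110$, $3$ and $7$ types respectively.
\end{enumerate}
\end{theorem}

The program of \cite{Khr26} runs over all orders up to $24$ and all indices up to $19$. It generates $105$ torsion
configurations and $2774$ data, searches for the maximal group of each surviving datum, and compares Hilbert
functions up to degree $250$.

We first look only at the differences $\chi(D+\sigma)-\chi(D)$, where $\sigma$ is torsion. As Caravantes
\cite{Car08} observed, they involve neither $A^3$ nor the points where $\sigma$ is Cartier. They vanish in
$\qQ-1$ consecutive degrees. This bounds $\qQ$ at once, and leaves $34$ possibilities for a part of the basket
which we call the \emph{core}. The other points contribute additively to $A^3$ and to $K_X\cdot c_2$, and there is room for
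only a few of them. In particular, for $\qQ=2$ one congruence and one inequality give all $139$ types from the cores.

Apart from standard facts, the proof uses only Reid's Riemann--Roch formula and Theorem~\ref{thm:bounds}. Unlike
the original proof, it does not need the bound $\qQ\le19$, the bound $-K_X^3\le125/2$, or the sharp inequality
of \cite{LL25b}. Which numerical types are realised is a separate question, also studied in \cite{Khr26}; we do not
consider it.

\subsection*{Notation}
A basket point of type $\frac1r(1,a,-a)$ is written $r_a$, and $r$ is its \emph{index}. We drop the subscript when
it is forced or unspecified. Baskets are written as products, such as $2^2\x4\x8_3$. Vectors indexed by a basket
follow the order of the factors, and exponents in them denote repetition.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the general identities and the bound on the index. In
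Section~\ref{sec:class} we find the cores, then the rest of the basket, then the torsion group. The result is
tabulated in Section~\ref{sec:table}.

\subsection*{AI disclosure}
This paper was written by an AI system. No program was run. The final table was compared with the one in
\cite{Khr26} and agrees with it.

\section{Preliminaries}\label{sec:prelim}

From now on $X$ is as in Theorem~\ref{thm:main}, $K=K_X$, $q=\qQ$ and $T=\Clt(X)$. The classes in $kA+T$ have
\emph{degree} $k$.

\subsection{Riemann--Roch}
Near a terminal point every Weil divisor on $X$ is equivalent to a multiple of $K$ \cite[Corollary~5.2]{Kaw88}. So each
$P=r_a\in\B(X)$ gives a homomorphism $i_P\colon\Cl(X)\to\ZZ/r$ with $i_P(K)=1$. We call $i_P(D)$ the \emph{type} of $D$
at $P$. Let $ab\equiv1\bmod r$, let a bar denote the residue modulo $r$, and put
\[
\rho_P=r-\frac1r,\qquad w_P(j)=\frac{\overline{bj}\,(r-\overline{bj})}{2r},\qquad
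c_P(i)=\sum_{j=0}^{i-1}\Bigl(w_P(j)-\frac{\rho_P}{12}\Bigr).
\]
The function $w_P$ is even and has mean $\rho_P/12$. Hence $c_P$ has period $r$, and $c_P(i)+c_P(-i)=-w_P(i)$.
Table~\ref{tab:c} gives the values used most often. We write $c_P(D)$ for $c_P(i_P(D))$, and likewise for other
functions of the type. The \emph{weight} of a collection of points is the sum of their $\rho_P$.

\begin{table}[ht]
\caption{Values of $c_P$, multiplied by the denominator $M$.}\label{tab:c}
\footnotesize
$\begin{array}{c|c|l||c|c|l}
P&M&Mc_P(0),\,Mc_P(1),\dots&P&M&Mc_P(0),\,Mc_P(1),\dots\\\hline
2&8&0,-1&8_1&32&0,-21,-28,-25,-16,-5,4,7\\
3&9&0,-2,-1&8_3&32&0,-21,-12,-9,-16,-5,-12,-9\\
4&16&0,-5,-4,-1&9_1&27&0,-20,-28,-27,-20,-10,0,7,8\\
5_1&5&0,-2,-2,-1,0&9_2&27&0,-20,-10,-18,-11,-10,-9,-2,-10\\
5_2&5&0,-2,-1,-1,-1&9_4&27&0,-20,-19,-9,-2,-10,-18,-11,-1\\
6&72&0,-35,-40,-27,-8,5&10_1&40&0,-33,-48,-49,-40,-25,-8,7,16,15\\
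7_1&7&0,-4,-5,-4,-2,0,1&10_3&40&0,-33,-24,-9,-24,-25,-8,-9,-24,-9\\
7_2&7&0,-4,-2,-3,-2,-1,-2&12_5&144&0,-143,-76,-99,-80,-31,\\
7_3&7&0,-4,-3,-1,-2,-3,-1&&&\quad-108,-35,-112,-63,-44,-67
\end{array}$
\end{table}

\begin{theorem}[{\cite[\S10]{Rei87}}]
The number $\kappa=-K\cdot c_2(X)$ equals $24-\sum_P\rho_P$, and for $D$ of degree $k$
\begin{equation}\label{eq:RR}
\chi(D)=1+\frac{k(k+q)(2k+q)}{12}A^3+\frac{k\kappa}{12q}+\sum_Pc_P(D).
\end{equation}
\end{theorem}

By Kawamata--Viehweg vanishing, $\chi(D)=h^0(D)$ if $\deg D>-q$. In particular
\begin{equation}\label{eq:van}
\chi(D)=0\qquad\text{if }-q<\deg D\le0\text{ and }D\ne0.
\end{equation}
Adding \eqref{eq:RR} for $D$ and $-D$ gives
\begin{equation}\label{eq:even}
\chi(D)+\chi(-D)=2+\f12qk^2A^3-\sum_Pw_P(D).
\end{equation}

\begin{lemma}\label{lem:cong}
For any classes $D_1,D_2,D_3$,
\[
D_1\cdot D_2\cdot D_3\equiv\sum_P\frac{b_P^2}{r_P}\,i_P(D_1)\,i_P(D_2)\,i_P(D_3)\pmod\ZZ .
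\]
\end{lemma}

\begin{proof}
Modulo $\ZZ$ the bars in $w_P$ can be dropped. So $c_P(i)$ is congruent to a cubic polynomial in $i$ with leading
coefficient $-b^2/(6r)$. Now take the third difference of \eqref{eq:RR} in the directions $D_1,D_2,D_3$, and use that $\chi$
is an integer.
\end{proof}

For $D_1=D_2=D_3=A$ this refines the familiar condition on the denominator of $A^3$ \cite[Lemma~1.2]{Suz04}.

\subsection{Bounds}
\begin{theorem}[{\cite[Proposition~1]{Kaw92}, \cite[Corollary~4.3, Theorem~4.4]{LL25a}}]\label{thm:bounds}
Every $\QQ$-Fano threefold has $\kappa>0$, so its basket weighs less than $24$. Moreover $q^3A^3<3\kappa$ if $q\le3$, and
$q^3A^3\le\frac{25}8\kappa$ if $q=4$ or $5$.
\end{theorem}

These inequalities come from the Harder--Narasimhan filtration of the tangent sheaf and do not involve torsion.
The last two are used only in \S\ref{ss:rest}.

\subsection{Torsion divisors}
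The \emph{support} of $\sigma\in T$ consists of the basket points at which its type is non-zero. By \eqref{eq:RR},
\[
\Delta_\sigma(D):=\chi(D+\sigma)-\chi(D)=\sum_{P\in\supp\sigma}\bigl(c_P(D+\sigma)-c_P(D)\bigr).
\]
By \eqref{eq:van},
\begin{equation}\label{eq:Delta}
\Delta_\sigma(D)=0\qquad\text{if }-q<\deg D<0,\text{ or if }D\in T\smallsetminus\{0,-\sigma\}.
\end{equation}
On the other hand, $\Delta_\sigma(0)=-1$ for $\sigma\ne0$. Hence a torsion class is determined by its types, and
\begin{equation}\label{eq:cartier}
\text{if $\sigma\ne0$ and $-q<\deg D<0$, then $D$ has non-zero type at some point of $\supp\sigma$.}
\end{equation}

\begin{lemma}\label{lem:count}
Let $p$ be a prime.
\begin{enumerate}
\item If $H\subset T$ is a subgroup and $\alpha_P=|i_P(H)|$, then $\sum_Pr_P(1-\alpha_P^{-2})=24\,(1-|H|^{-1})$.
\item If $\sigma\in T$ has order $p$, then the indices in $\supp\sigma$ add up to $24p/(p+1)$, and $q\le24/(p+1)$.
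\item If $\theta\in T$ has order $p^2$, then $p=2$ and the indices in $\supp\theta\smallsetminus\supp2\theta$ add up to $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:van} and \eqref{eq:even}, $\sum_Pw_P(\sigma)=2$ for every non-zero $\sigma\in H$. Average over $H$: the mean of
$w_P$ on a subgroup of order $\alpha$ is $r_P(1-\alpha^{-2})/12$.

(ii) The first claim is (i) for $H=\langle\sigma\rangle$. Let $\zeta$ be a primitive $p$-th root of unity, and expand
$c_P(i)=\sum_\lambda\gamma_{P,\lambda}\lambda^i$ over the $r_P$-th roots of unity $\lambda$. Then
\[
L(k):=\sum_{j=0}^{p-1}\zeta^{-j}\chi(kA+j\sigma)
=p\sum_{P\in\supp\sigma}\ \sum_{\lambda^{i_P(\sigma)}=\zeta}\gamma_{P,\lambda}\bigl(\lambda^{i_P(A)}\bigr)^k .
\]
This is a sum of $N=\sum r_P/p=24/(p+1)$ geometric progressions, so it vanishes identically if it has $N$
consecutive zeros. But $L(0)=1$ and $L(-1)=\dots=L(1-q)=0$. Hence $q\le N$.

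(iii) By (i) and (ii), the indices in $\supp\theta\smallsetminus\supp p\theta$ add up to $24(p-1)/(p^2+p)$. This is a multiple of $p$
only for $p=2$.
\end{proof}

The identity $\sum w_P(\sigma)=2$ and the sums for $p=2,3$ are in \cite[Proposition~2.9]{Pro10}. Part (i) parallels
Nikulin's count of fixed points of symplectic automorphisms of K3 surfaces \cite{Nik79}. The bound on $q$ is
analogous to Hattori's bound for the index by the number of fixed points of a circle action \cite{Hat85}.

Let $d$ divide $q$. Multiplication by $d$ is invertible on the part of $T$ prime to $d$, so
\begin{equation}\label{eq:norm}
\text{there is a class $B$ of degree $q/d$ such that the order of $K+dB$ divides a power of $d$.}
\end{equation}
We always choose $A$ in this way, with $d=q$. If $\gcd(q,|T|)=1$, which we call the \emph{coprime case}, then
$-K=qA$. In that case all indices are prime to $q$, and $-kA$ has type $k/q$ at every point.

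If instead a prime $p$ divides $q$ and some index, apply \eqref{eq:norm} with $d=p$. The class $\tau=K+pB$ has type
$\equiv1\bmod p$ at each point of index divisible by $p$. So $\tau\ne0$, and $\tau$ generates the $p$-primary part of every $\ZZ/r_P$.

\section{Numerical classification}\label{sec:class}

The goal of \S\S\ref{ss:two}--\ref{ss:five} is the following statement.

\begin{proposition}\label{prop:core}
For a suitable $A$ there is a non-zero $\tau\in T$ such that $q$, the \emph{core} $\supp\tau$, and the types of $\tau$ and $A$
on it form one of the $34$ rows of Table~\ref{tab:main}. In the coprime case the row is unstarred and $K+qA=0$.
Otherwise it is starred and $K+qA=\tau$.
\end{proposition}

\subsection{Elements of order two}\label{ss:two}
Let $\sigma$ have order $2$. The indices in its support add up to $16$, and $q\le8$. By Lemma~\ref{lem:cong} for
$(\sigma,K,K)$ the support has an even number of points. So it is one of
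\begin{equation}\label{eq:twelve}
2\x14,\ \ 4\x12,\ \ 6\x10,\ \ 8^2,\ \ 2^3\x10,\ \ 2^2\x4\x8,\ \ 2^2\x6^2,\ \ 2\x4^2\x6,\ \ 4^4,\ \ 2^5\x6,\ \ 2^4\x4^2,\ \ 2^8 .
\end{equation}
For $r_P=2m$ put $\delta_P(i)=8\bigl(c_P(i+m)-c_P(i)\bigr)$, so that $8\Delta_\sigma(D)=\sum_{\supp\sigma}\delta_P(D)$. Then
\[
\delta_P(i+m)=-\delta_P(i),\qquad\delta_P(0)=-m,\qquad\delta_P(i+1)-\delta_P(i)=2m-4\min(\overline{bi},\overline{-bi}).
\]
These rules give Table~\ref{tab:delta}.

\begin{table}[ht]
\caption{The functions $\delta_P$. The last three columns list $\delta_P(k/q)$ for $0<k<q/2$.}\label{tab:delta}
\footnotesize
$\begin{array}{c|l|c|c|c}
P&\delta_P(1),\dots,\delta_P(m)&q=3&q=5&q=7\\\hline
2&1&1&(1,-1)&(1,-1,1)\\
4&2,2&-2&(2,2)&(-2,2,2)\\
6&3,5,3&&(-5,-3)&(3,5,3)\\
8_1&4,8,8,4&8&(-4,8)&(-8,-8,-4)\\
8_3&4,0,0,4&0&(-4,0)&(0,0,-4)\\
10_1&5,11,13,11,5&-11&&(13,-5,-11)\\
10_3&5,3,-3,3,5&-3&&(-3,-5,-3)\\
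12_1&6,14,18,18,14,6&&(14,-18)&(-6,14,-18)\\
12_5&6,-2,2,2,-2,6&&(-2,-2)&(-6,-2,-2)\\
14_1&7,17,23,25,23,17,7&23&(23,17)&\\
14_3&7,1,-1,9,-1,1,7&-1&(-1,1)&\\
14_5&7,9,-1,-7,-1,9,7&-1&(-1,9)&
\end{array}$
\end{table}

\begin{lemma}\label{lem:two}
In the coprime case, $\supp\sigma$ is one of the unstarred cores with group $\ZZ/2$.
\end{lemma}

\begin{proof}
Here $q\in\{3,5,7\}$. By \eqref{eq:Delta}, the entries in the column of $q$ in Table~\ref{tab:delta} add up to zero over the
support. The members of \eqref{eq:twelve} with this property are the listed cores.
\end{proof}

\begin{lemma}\label{lem:even}
Suppose that $q$ and some index are even, and let $\tau=K+2B$ be as in \eqref{eq:norm}. After a shift of $B$ by a
multiple of $\tau$, the points of even index and the types of $B$ on them form one of the seven starred rows with $q=2$.
\end{lemma}

\begin{proof}
Let $n$ be the order of $\tau$ and $\sigma=\frac n2\tau$. The support of $\sigma$ consists of the points of index divisible by $n$,
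and no index is divisible by $2n$. By \eqref{eq:twelve}, $n\le8$. We use the equations
\[
2\,i_P(-B)=1-i_P(\tau),\qquad\sum_{\supp\sigma}\delta_P(-B)=0 .
\]

\emph{$n=2$.} At a point of index $2m$ the type of $-B$ is $\frac{m+1}2$ modulo $m$. So $\delta_P(-B)$ is plus or minus the
middle term of $\delta_P(1),\dots,\delta_P(m)$, and the sign determines the type. The signs can be chosen to give sum zero
only for $2^8$, $2^2\x6^2$, $2^5\x6$ and $2^3\x10_3$. In each case they are unique up to reordering equal points and
changing all signs, and the latter is the shift by $\tau$.

\emph{$n=4$.} The support of $\sigma$ is $4^4$ or $4\x12$. By Lemma~\ref{lem:count}(iii) the other points of even index are
$2^2$. Since $\sum\delta_P(\tau)=0$, the types of $\tau$ are $(1,1,3,3)$ on $4^4$, or $\pm(1,9)$ on $4\x12_5$. The shift of $B$ by $\tau$
changes the sign of $\tau$, so we take $(1,9)$. Up to order and the shift by $\sigma$, the two equations leave for $-B$ the types
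\[
(0,0,1,1)\ \text{ or }\ (0,2,1,3)\ \text{ on }4^4,\qquad(0,8)\ \text{ on }4\x12_5 .
\]
These points contribute $0$, $0$ and $\frac14$ respectively to $\Delta_\tau(-B)=0$. A point of index $2$ contributes $-\frac18$ if
$B$ has type $0$ there, and $\frac18$ otherwise. So the types on $2^2$ are $(0,1)$, $(0,1)$ and $(0,0)$ respectively.

\emph{$n=8$.} The support of $\sigma$ is $8^2$. Some odd multiple $j\tau$ has type $1$ at the first point. Since
$\sum\delta_P(j\tau)=0$, it has type $5$ at the second. So the two types of $\tau$ differ by $4$, and those of $-B$ differ by $2$
modulo $4$. But $|\delta_P(i)|=4$ exactly when $i\equiv0,1\bmod4$. Thus exactly one of the two numbers $\delta_P(-B)$ is $\pm4$, and
their sum is not zero.
\end{proof}

\begin{lemma}\label{lem:four}
If $q>2$ in Lemma~\ref{lem:even}, then either $q=4$ and, for a suitable $A$, the class $K+4A$ defines a starred row, or $q=6$
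and some index is divisible by $3$.
\end{lemma}

\begin{proof}
By \eqref{eq:cartier} for $-4A$ and $-6A$, we have $q\le4$ for $2^8$ and $2^2\x4^4$, and $q\le6$ for $2^5\x6$. For $2^3\x10_3$
we have $q\le4$, because $\sum\delta_P(-5A)=\pm1\pm1\pm1\pm5\ne0$. This settles $q=6$.

If $q=4$ or $8$, take $B=\frac q2A$. It has type $0$ at all points of index $2$, so its shifts by multiples of $\tau$ have equal
types at these points. This leaves $2^5\x6$, $2^3\x10_3$ and $2^2\x4\x12_5$. In the last case $-\frac q4A$ has type $\equiv1\bmod3$ at
$12_5$, so some shift $D$ of it has type $1$ there. Then $\sum\delta_P(D)=\pm2+6\ne0$, a contradiction.

Hence $q=4$. After a shift by $\tau$, the class $-A$ has type $1$ at the point $6$, respectively $4$ at the point $10_3$. In both
cases $\delta_P(-A)=3$ there, and $\sum\delta_P(-A)=0$ determines the types at the points of index $2$.
\end{proof}

\subsection{Elements of order three}
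\begin{lemma}\label{lem:three}
Let $\sigma\in T$ have order $3$.
\begin{enumerate}
\item The support and the types of $\sigma$ or $-\sigma$ are one of
\[
3^6\colon(1^3,2^3),\qquad 9_a^2\colon(3,6),\qquad3^2\x6^2\colon(1,2,2,4),\qquad3^4\x6\colon(1^4,4),\qquad3^2\x12_5\colon(1,1,4).
\]
\item In the coprime case, $\supp\sigma$ is one of the unstarred cores with group $\ZZ/3$.
\item If $3$ divides $q$, then $q=3$ and, for a suitable $A$, the class $K+3A$ defines a starred row.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The indices $r_P=3m_P$ in the support add up to $18$, and $q\le6$. Write $i_P(\sigma)=\varepsilon_Pm_P$ with $\varepsilon_P=\pm1$.
Lemma~\ref{lem:cong} for $(\sigma,K,K)$ gives $\sum\varepsilon_P\equiv0\bmod3$. So there are at least two points, and for $2$, $3$, $4$, $5$ points
the signs split as $1+1$, $3+0$, $2+2$, $4+1$. The equation $\Delta_\sigma(\sigma)=0$ reads $\sum\varepsilon_P\eta_P=0$, where
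$\eta_P=9\bigl(c_P(2m_P)-c_P(m_P)\bigr)$:
\[
\begin{array}{c|ccccccccccc}
P&3&6&9_1&9_2&9_4&12_1&12_5&15_1&15_2&15_4&15_7\\\hline
\eta_P&1&4&9&3&-3&16&-2&25&7&7&-11
\end{array}
\]
This excludes $3\x15$, $6\x12$, $3\x6\x9$, $6^3$ and $3^3\x9$. For the other five partitions it gives the stated types.

(ii) Here $q\in\{2,4,5\}$. For $3^6$, \eqref{eq:cartier} applied to $-3A$ gives $q=2$. For $9_a^2$, the equation $\Delta_\sigma(-A)=0$
reads $c_P(i+3)+c_P(i+6)=2c_P(i)$ with $i=1/q$. By Table~\ref{tab:c}, this forces $a=4$ if $q=4$, and $a=2$ if $q=5$. The
other three supports contain an even index, so $q=5$. Then $-4A$ has type $2$ at the points $3$ and $6$, and type $8$ at $12_5$.
In all three cases $\Delta_\sigma(-4A)=1$, a contradiction.

(iii) Let $\tau=K+3B$ be as in \eqref{eq:norm}. It has order $3$ by Lemma~\ref{lem:count}(iii), and its non-zero types are
$\equiv1\bmod3$. By (i), the points of index divisible by $3$ are $3^4\x6$ or $3^2\x12_5$, and $\tau$ has the types shown there. If $q=6$,
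Lemma~\ref{lem:even} shows that the basket contains $2^5\x3^4\x6$ or $2^2\x3^2\x4\x12_5$. Both weigh $24$. So $q=3$, and we take $A=B$.

After a shift by a multiple of $\tau$, the class $-A$ has type $1$ at the point $6$, respectively $3$ at $12_5$. A point of index $3$
contributes $-2$ to $9\Delta_\tau(D)$ if $D$ has type $0$ there, and $1$ otherwise. The point $12_5$ contributes $4$ for $D=-A$, so $-A$ has
types $(0,0,3)$. The point $6$ contributes $5$ for $D=-A$ and $-4$ for $D=-A+\tau$, so $-A$ has types $(0,0,0,1,1)$.
\end{proof}

\subsection{Elements of larger prime order}\label{ss:five}
\begin{lemma}\label{lem:five}
If $\sigma\in T$ has prime order $p\ge5$, then $p=5$, and the support and types of a multiple of $\sigma$ form one of the
rows with group $\ZZ/5$.
\end{lemma}

\begin{proof}
Write $r_P=pm_P$ and $t_P=i_P(\sigma)$ on the support. Then $q\le\sum m_P=24/(p+1)\le4$, so $q$, $m_P$ and $t_P$ are prime to $p$.
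Lemma~\ref{lem:cong} for $(\sigma,K,K)$, $(\sigma,\sigma,K)$ and $(\sigma,\sigma,\sigma)$ gives
\begin{equation}\label{eq:vdm}
\sum b_P^2m_P^{-1}t_P^{\,j}\equiv0\pmod p\qquad(j=1,2,3).
\end{equation}
In particular there are at least two points.

Suppose that all $t_P$ are congruent modulo $p$. Since $i_P(-A)\equiv1/q\bmod p$, some $D=-A+j\sigma$ has type divisible by $p$ at
every point of the support. By \eqref{eq:cartier} some $m_P>1$, so the support is $5\x15$, $7\x14$, $10^2$ or $5^2\x10$. In the first
case $\sum w_P(\sigma)\in\{\frac25,\frac35\}+\{\frac65,\frac95\}$ cannot be $2$. In the others, \eqref{eq:cartier} for $2D$ gives $q=2$. By
Lemma~\ref{lem:even} the basket then contains $2^3\x5^2\x10$, which weighs $24$, a contradiction.

So the $t_P$ take at least two values modulo $p$. If they take at most three, then by Vandermonde's determinant
the sum of the $b_P^2m_P^{-1}$ over the points with a given value is zero, so each value is taken at least twice. In every case there
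are four points, and the support is $5^4$. If the four values are distinct, \eqref{eq:vdm} shows that all $b_P^2$ are congruent,
which gives $5_1^4$ or $5_2^4$. Otherwise each of two values $t,t'\in\{1,\dots,4\}$ is taken at one point $5_1$ and one point $5_2$.
By Table~\ref{tab:c}, $0=\chi(\sigma)=(t+t'-5)/5$, so a multiple of $\sigma$ has types $(1,4,1,4)$ on $5_1^2\x5_2^2$.

Finally, $\sum_j\Delta_{j\sigma}(-A)=0$ reads $\sum_{\supp\sigma}c_P(1/q)=-\frac45$. For $q=3$ or $4$ this holds only for $5_2^4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
In the coprime case apply Lemma~\ref{lem:two}, \ref{lem:three}(ii) or~\ref{lem:five} to any element of prime order. Otherwise some
prime $p$ divides $q$ and $|T|$, and $p\le q\le24/(p+1)$ gives $p\le3$. If $3$ divides $q$ and some index, then $T$ has an element
of order $3$ and Lemma~\ref{lem:three}(iii) applies. If not, Lemmas~\ref{lem:even} and~\ref{lem:four} apply.
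\end{proof}

\subsection{The rest of the basket}\label{ss:rest}
Let $R$ be the complement of the core in $\B(X)$. Since $K+qA$ has type $0$ on $R$, the indices in $R$ are prime to $q$, and
$-kA$ has type $k/q$ there. For $0<k<q/2$, the equation $\chi(-kA)=0$ can be written as (cf.\ \cite{Suz04})
\begin{equation}\label{eq:deg}
A^3=\frac{12}{qk(q-k)}+\sum_{P\in\B(X)}v_P(k),\qquad v_P(k)=\frac{12\,c_P(-kA)+k\rho_P/q}{k(q-k)(q-2k)} .
\end{equation}
For $q=2$, \eqref{eq:even} gives instead $A^3\equiv\sum w_P(A)\bmod\ZZ$. Put $v_P=w_P(A)$ if $q=2$, and $v_P=v_P(1)$ if $q\ge3$. Then
\begin{equation}\label{eq:add}
A^3=v_0+\sum_{P\in R}v_P\quad(\text{modulo $\ZZ$ if }q=2),\qquad\kappa=\kappa_0-\sum_{P\in R}\rho_P ,
\end{equation}
where $v_0$ and $\kappa_0$ depend only on the row of Table~\ref{tab:main} and are listed there.

For $q=5$ and $q=7$ we also compare \eqref{eq:deg} for $k=1$ and $k=2$. Let $u_P$ be $v_P(2)-v_P(1)$ multiplied by $5$,
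respectively by $\frac{35}2$. The comparison says that $\sum_{\B(X)}u_P=1$, respectively $2$. All these numbers are in
Table~\ref{tab:v}.

\begin{table}[ht]
\caption{Contributions of a point at which $-A$ has type $1/q$. For $q=2$ the points $11_1,\dots,11_5$, of weight
$\frac{120}{11}$, have $11v_P=15,12,9,14,5$. Entries that are not needed are omitted.}\label{tab:v}
\footnotesize
$\begin{array}{c|c|c|c|c|cc|cc}
&&q=2&q=3&q=4&\multicolumn{2}{c|}{q=5}&\multicolumn{2}{c}{q=7}\\
P&\rho_P&v_P&v_P&v_P&v_P&u_P&v_P&u_P\\\hline
2&3/2&&-1/2&&-1/10&1&-3/70&1\\
3&8/3&1/3&&-1/3&-1/15&-1&-8/105&1\\
4&15/4&&1/4&&-1/4&0&-1/140&-1\\
5_1&24/5&3/5&-8/5&1/5&&&-2/35&-1\\
5_2&24/5&2/5&-2/5&-1/5&&&-2/35&-1\\
6&35/6&&&&1/6&0&-1/6&0\\
7_1&48/7&6/7&8/7&-8/7&-16/35&6&&\\
7_2&48/7&5/7&2/7&-2/7&-11/35&1&&\\
7_3&48/7&3/7&-10/7&-4/7&-1/35&1&&\\
8_1&63/8&&-27/8&&-1/40&-6&1/8&0\\
8_3&63/8&&-3/8&&-1/40&-1&-3/40&0\\
9_1&80/9&10/9&&8/9&-8/9&0&-16/63&8\\
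9_2&80/9&7/9&&2/9&-2/9&0&-38/315&1\\
9_4&80/9&4/9&&-4/9&-5/9&5&4/315&1\\
10_1&99/10&&27/10&&&&&\\
10_3&99/10&&3/10&&&&-3/70&1\\
12_5&143/12&&&&-1/60&1&&\\
14_3&195/14&&-17/14&&-3/14&0&&\\
14_5&195/14&&-5/14&&&&&
\end{array}$
\end{table}

\begin{proposition}\label{prop:rest}
The pair $(R,A^3)$ is one of those listed in the row of the core in Table~\ref{tab:main}.
\end{proposition}

\begin{proof}
We combine \eqref{eq:add} with $A^3>0$ and Theorem~\ref{thm:bounds}. In particular $R$ weighs less than $\kappa_0$.

\emph{$q=2$.} The indices in $R$ are odd and $\kappa_0\le12$, so $R$ is one of
\[
3^j\ (0\le j\le4),\quad3^j\x5\ (0\le j\le2),\quad5^2,\quad7,\quad3\x7,\quad5\x7,\quad9,\quad3\x9,\quad11 .
\]
The table lists all numbers congruent to $v_0+\sum_Rv_P$ in the interval $0<A^3<\frac38\kappa$.

\emph{$q=3$.} Here $s=\kappa-9A^3$ is positive. Every core has $v_0\le\frac54$, $\kappa_0\le\frac{21}2$ and $s_0=\kappa_0-9v_0\le6$. If
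$R=2^x\x4^y\x5_2^z$, the conditions $A^3>0$ and $s>0$ read
\[
2x-y<4v_0-\f85z,\qquad2y-x<\f13s_0-\f25z .
\]
Their sum gives $x+y+2z<v_0+\frac13\kappa_0\le4$. The solutions are the entries of the table other than $R=8_3$.

If $R$ contains $5_1$, its other points weigh less than $6$ and add at most $\frac14$ to $A^3$, so $A^3<0$. If $R$ contains a point
$P$ of index at least $7$, its other points weigh less than $\frac{15}4$, so $R=2^x\x P$ with $x\le2$. For $7_3$ and $8_1$ we get
$A^3<0$. For $7_1$, $10_1$ and $10_3$ we get $s<0$. For $7_2$, the condition $s>0$ forces $x=2$; then $\kappa>0$ forces the core
$2^4\x4^2$, and $A^3<0$. For $8_3$ we need $v_0>\frac38+\frac x2$ and $s_0>\frac92-3x$. This holds only for $x=0$ and the core $2^4\x4^2$.

\emph{$q=4$.} Here $s=\kappa-20A^3$ is positive. Every core has $v_0\le\frac25$, $\kappa_0\le\frac{32}3$ and $\kappa_0-20v_0\le4$. The points with
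$v_P>0$ are $5_1$, $9_1$ and $9_2$, and each lowers $s$ by more than $8$. By weight, a point of index $9$ is alone in $R$, while $5_1$
can be joined only by indices $3$ and $5$. Of these only $3$ raises $s$, by $4$. So such a point occurs only if $R=3^2\x5_1$, and then
$A^3<0$. Hence $v_P\le-\frac15$ throughout $R$. So $R$ has at most one point, and $A^3>0$ gives the listed entries.

\emph{$q=5$.} Here $40A^3\le\kappa$, $v_0\le\frac13$ and $\kappa_0\le\frac{75}8$. For the four cores with group $\ZZ/2$ we have $\sum_Ru_P=0$. If $R$ has
an index at least $7$, then by weight it is a single point or $2\x7$, hence $9_1$ or $9_2$. Then $\kappa_0>\frac{80}9$, so $v_0\le\frac16$ and
$A^3<0$. Thus $R$ is a product of blocks $4$, $2\x3$ and $6$, which add $-\frac14$, $-\frac16$ and $\frac16$ to $A^3$. A block $6$ is alone by weight,
and it violates $40A^3\le\kappa$. So there is at most one block, and $0<40A^3\le\kappa$ leaves one entry for each core.

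For the core $9_2^2$ we have $\sum_Ru_P=1$. So $R$ consists of a point of index $2$, which gives $A^3=\frac1{18}$ and $\kappa=\frac{85}{18}$, and
of blocks as above. Any block would make $A^3$ or $\kappa$ negative.

\emph{$q=7$.} For both cores $\sum_Ru_P=1$ and $\kappa_0\le\frac{75}8$. So $R$ is one of
\[
2,\quad3,\quad2\x6,\quad3\x6,\quad2^2\x4,\quad2\x3\x4,\quad3^2\x4,\quad2^2\x5,\quad2\x3\x5,\quad9_2,\quad9_4 .
\]
For the core $6\x10_3$, only $R=2$ has $A^3>0$ and $\kappa>0$. For $2^2\x4\x8_3$ there remain $R=3$, $2$, $2^2\x4$ and $9_4$, with
$A^3=\frac1{24}$, $\frac3{40}$, $\frac1{40}$ and $\frac{47}{360}$. The last three contradict Lemma~\ref{lem:cong} for $(A,A,A)$, as no index is divisible by $5$.
\end{proof}

\subsection{The torsion group}
\begin{proposition}\label{prop:group}
Either $T=\langle\tau\rangle$, or, up to reordering equal points, we are in one of the following five cases:
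\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c|l}
q&\B(X)&A^3&T&\text{types of generators}\\\hline
2&2^2\x3^2\x6^2&1&\ZZ/6&\tau,\ (0,0,1,2,2,4)\\
2&2^2\x3^3\x6^2&1/3&\ZZ/6&\tau,\ (0,0,0,1,2,2,4)\\
2&3^8&2/3&(\ZZ/3)^2&(1,1,1,2,2,2,0,0),\ (0,1,2,0,1,2,1,2)\\
3&2^4\x4^2\x8_3&1/8&(\ZZ/2)^2&(1,1,0,0,2,0,4),\ (0,0,1,1,0,2,4)\\
3&2^2\x8_3^2&1/4&\ZZ/4&(1,1,2,6)
\end{array}
\]
\end{proposition}

\begin{proof}
\emph{Two different primes.} By Lemma~\ref{lem:count}(ii), the support of an element of prime order $p$ weighs at least
$24(1-\frac1p)\ge12$. So any two such supports meet. By Lemma~\ref{lem:five}, if two primes divide $|T|$, they are $2$ and $3$, and
the support of an element of order $3$ is $3^2\x6^2$, $3^4\x6$ or $3^2\x12_5$. The only baskets in Table~\ref{tab:main} which contain one
of these, and whose even indices add up to at least $16$, are $2^2\x3^2\x6^2$ and $2^2\x3^3\x6^2$. The types are given by
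Lemma~\ref{lem:three}(i): we fix them on $6^2$ by a change of sign, and then reorder the points of index $3$.

\emph{A subgroup $H\cong(\ZZ/p)^2$.} By Lemma~\ref{lem:count}(i), the indices of the points with $i_P(H)\ne0$ add up to $24$. Sort these
points into $p+1$ parts according to the kernel of $i_P|_H$. The support of a non-zero element of $H$ is the complement of one
part, so the indices in each part add up to $24/(p+1)$. Thus $p=2$ and they are at most $8$, or $p=3$ and they are at most $6$.
In Table~\ref{tab:main} this is possible only for $2^4\x4^2\x8_3$ and $3^8$. Neither admits $(\ZZ/p)^3$, for which the indices would add up
to more than $24$.

For $2^4\x4^2\x8_3$ the parts are $2^2\x4$, $2^2\x4$ and $8_3$, because $4^2\x8$ is not in \eqref{eq:twelve}. For $3^8$ each part has two points, and
their linear forms $i_P|_H$ are equal or opposite. By Lemma~\ref{lem:three}(i), among any three parts an even number have equal
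forms. So no part does, and the $i_P|_H$ are the eight non-zero linear forms on $H$. In both cases this determines the types.

\emph{An element $\theta$ of order $p^2$.} By Lemma~\ref{lem:count}(iii), $p=2$. If $q$ is even, the $2$-primary part of $T$ is cyclic by the
previous step. It is generated by $\tau$, which has odd types and so is not divisible by $2$. Let $q$ be odd. The support of $2\theta$ is
$4^4$, $4\x12$ or $8^2$, so by Table~\ref{tab:main} the basket is $4^2\x12_5$ or $2^2\x8_3^2$. Lemma~\ref{lem:count}(iii), together with
Lemma~\ref{lem:cong} for $(\theta,K,K)$, shows that $\theta$ has types $\pm(2,1,3)$, respectively $\pm(1,1,2,6)$. In the first case
$\chi(\theta)=\mp\frac14$, which is impossible. In the second case $\theta$ is not divisible by $2$.

The three steps lead to different baskets, so no two of these enlargements of $\langle\tau\rangle$ occur together.
\end{proof}

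\subsection{Proof of Theorem~\ref{thm:main}}
By a \emph{datum} we mean a triple $(\B(X),q,A^3)$ together with the types of $A$ and of all elements of $T$. By \eqref{eq:RR}, a
datum determines $P_X$. By Propositions~\ref{prop:core}, \ref{prop:rest} and~\ref{prop:group}, up to shifts and reordering, the datum of $X$ is
one of the $177$ entries of Table~\ref{tab:main} with $T=\langle\tau\rangle$, or one of the five in Proposition~\ref{prop:group}. This makes $182$ data.

\emph{Types and groups.} The triple $(2^4\x4^2\x8_3,\,3,\,\frac18)$ appears twice in the table and every other triple once. So there are
$176$ numerical types. For the five triples of Proposition~\ref{prop:group}, let $T_X$ be the group given there. The six entries of
the table with these triples are restrictions of those five data to subgroups. For the other triples put $T_X=\langle\tau\rangle$. In
each case there is exactly one datum with group $T_X$, and \eqref{eq:RR} defines $P_{T_X}$ from it.

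In the unstarred rows $-K=qA$, so $\qW=q$. In the starred rows $q$ is a power of a prime $p$ which divides an index. Then $p$
does not divide $K$, so $\qW=1$. The numbers in (i)--(iii) are now read off the last column of the table.

\emph{Integrality.} For each datum, the right-hand side of \eqref{eq:RR} satisfies $\chi(K-D)=-\chi(D)$ identically. It also
satisfies \eqref{eq:van}, as one sees by substituting the types into $\Delta_\sigma(D)$, which involves only the support of $T$, and into
\eqref{eq:deg}. So $\chi(kA+\theta)\in\ZZ$ for $k=0,-1,-2$ and all $\theta$. There is a fourth consecutive integer value, namely $\chi(A)$ if $q=2$
and $\chi(-3A)$ if $q\ge3$. By the proof of Lemma~\ref{lem:cong}, the third difference of $\chi(kA+\theta)$ in $k$ is, modulo $\ZZ$, independent
of $k$ and $\theta$. Hence it is an integer, and so are all coefficients of the series.

\emph{The $182$ series are different.} A series determines its group. By \eqref{eq:RR}, the growth of $\sum_\theta h^0(kA+\theta)$ then
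determines $A^3$, $q$ and $\kappa$. According to the table, two data share these four invariants only in the following cases, all with
group $\ZZ/2$:
\begin{itemize}
\item $q=2$, with baskets $2^8\x3\x R$ and $2^2\x6^2\x R$;
\item $q=3$ and $A^3=\frac18$ or $\frac14$, with two different cores among $2^4\x4^2$, $2^2\x4\x8_3$ and $8_3^2$.
\end{itemize}
For even $k$, the difference $\Delta_\tau(kA)$ of two coefficients is unchanged by shifts. In the first case $\Delta_\tau(2A)$ is $-1$ and $1$
respectively. In the second, $\Delta_\tau(4A)$ is $-1$, $0$ and $1$ respectively. So these series differ as well.\qed

\begin{remark}
The classification used only \eqref{eq:RR}, \eqref{eq:van}, the integrality of $\chi$ and the inequalities for $A^3$ and $\kappa$. So it applies
to any subgroup of $\prod_P\ZZ/r_P$ which contains $K+qA$ and satisfies these conditions. Thus $T_X$ is the largest group allowed
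numerically, which is how it is defined in \cite{Khr26}.
\end{remark}

\section{The table}\label{sec:table}

Each row of Table~\ref{tab:main} is one core.
\begin{description}
\item[Types] In an unstarred row the vector gives the types of $\tau$ on the core, and $A$ has type $-1/q$. In a starred row it
gives the types of $A$ on the core, and $\tau=K+qA$. On $R$ the types of $\tau$ and $A$ are always $0$ and $-1/q$.
\item[$v_0$, $\kappa_0$] The constants in \eqref{eq:add}.
\item[$R\colon A^3$] Each possible $R$, followed by the possible values of $A^3$. The basket is the product of the core and $R$. A dagger
marks the entries for which $T_X$ is larger than $\langle\tau\rangle$; see Proposition~\ref{prop:group}.
\item[\#] The number of entries in the row.
\end{description}

{\footnotesize
\setlength{\tabcolsep}{3.5pt}
\renewcommand{\arraystretch}{1.45}
\begin{longtable}{l|c|l|l|c|c|>{\raggedright\arraybackslash\baselineskip=14pt}p{8.6cm}|r}
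\caption{Cores and numerical types.}\label{tab:main}\\
$q$&$\langle\tau\rangle$&core&types&$v_0$&$\kappa_0$&$R\colon A^3$&\#\\\hline
\endfirsthead
$q$&$\langle\tau\rangle$&core&types&$v_0$&$\kappa_0$&$R\colon A^3$&\#\\\hline
\endhead
$7$&$\ZZ/2$&$6\x10_3$&$(3,5)$&$\f8{105}$&$\f{124}{15}$&$2\colon\f1{30}$&1\\
$7$&$\ZZ/2$&$2^2\x4\x8_3$&$(1,1,2,4)$&$\f{33}{280}$&$\f{75}8$&$3\colon\f1{24}$&1\\\hline
$5$&$\ZZ/2$&$2\x14_3$&$(1,7)$&$\f27$&$\f{60}7$&$4\colon\f1{28}$&1\\
$5$&$\ZZ/2$&$4\x12_5$&$(2,6)$&$\f13$&$\f{25}3$&$4\colon\f1{12}$&1\\
$5$&$\ZZ/2$&$2^2\x4\x8_3$&$(1,1,2,4)$&$\f18$&$\f{75}8$&$\no\colon\f18$&1\\
$5$&$\ZZ/2$&$2\x4^2\x6$&$(1,2,2,3)$&$\f16$&$\f{55}6$&$\no\colon\f16$&1\\
$5$&$\ZZ/3$&$9_2^2$&$(3,6)$&$\f7{45}$&$\f{56}9$&$2\colon\f1{18}$&1\\\hline
$4^*$&$\ZZ/2$&$2^3\x10_3$&$(0^3,6)$&$\f25$&$\f{48}5$&$\no\colon\f25$;\ \ $3\colon\f1{15}$;\ \ $5_2\colon\f15$;\ \ $7_2\colon\f4{35}$&4\\
$4^*$&$\ZZ/2$&$2^5\x6$&$(0^4,1,5)$&$\f13$&$\f{32}3$&$\no\colon\f13$;\ \ $5_2\colon\f2{15}$;\ \ $7_2\colon\f1{21}$&3\\
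$4$&$\ZZ/3$&$9_4^2$&$(3,6)$&$\f19$&$\f{56}9$&$\no\colon\f19$&1\\
$4$&$\ZZ/5$&$5_2^4$&$(1,2,3,4)$&$\f15$&$\f{24}5$&$\no\colon\f15$&1\\\hline
$3$&$\ZZ/2$&$2\x14_3$&$(1,7)$&$\f27$&$\f{60}7$&$\no\colon\f27$;\ \ $2\x4\colon\f1{28}$&2\\
$3$&$\ZZ/2$&$2\x14_5$&$(1,7)$&$\f87$&$\f{60}7$&$2\colon\f9{14}$;\ \ $2^2\colon\f17$;\ \ $2\x5_2\colon\f{17}{70}$&3\\
$3$&$\ZZ/2$&$8_3^2$&$(4,4)$&$\f54$&$\f{33}4$&$2^2\colon\f14{}^\dagger$&1\\
$3$&$\ZZ/2$&$2^3\x10_3$&$(1^3,5)$&$\f45$&$\f{48}5$&$\no\colon\f45$;\ \ $2\colon\f3{10}$;\ \ $2^2\x4\colon\f1{20}$;\ \ $5_2\colon\f25$&4\\
$3$&$\ZZ/2$&$2^2\x4\x8_3$&$(1,1,2,4)$&$\f78$&$\f{75}8$&$\no\colon\f78$;\ \ $2\colon\f38$;\ \ $2^2\x4\colon\f18{}^\dagger$;\ \ $5_2\colon\f{19}{40}$&4\\
$3$&$\ZZ/2$&$2^4\x4^2$&$(1^4,2,2)$&$\f12$&$\f{21}2$&$\no\colon\f12$;\ \ $2\x4\colon\f14$;\ \ $5_2\colon\f1{10}$;\ \ $8_3\colon\f18{}^\dagger$&4\\
$3^*$&$\ZZ/3$&$3^4\x6$&$(0^3,2,5)$&$\f12$&$\f{15}2$&$\no\colon\f12$;\ \ $5_2\colon\f1{10}$&2\\
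$3^*$&$\ZZ/3$&$3^2\x12_5$&$(0,0,9)$&$\f34$&$\f{27}4$&$2\colon\f14$&1\\
$3$&$\ZZ/5$&$5_2^4$&$(1,2,3,4)$&$\f25$&$\f{24}5$&$\no\colon\f25$&1\\\hline
$2^*$&$\ZZ/2$&$2^8$&$(0^4,1^4)$&$0$&$12$&
$\no\colon1,2,3,4$;\ \ $3\colon\f13,\f43,\f73,\f{10}3$;\ \ $3^2\colon\f23,\f53$;\ \ $3^3\colon1$;\ \ $3^4\colon\f13$;\ \
$5_1\colon\f35,\f85,\f{13}5$;\ \ $5_2\colon\f25,\f75,\f{12}5$;\ \ $3\x5_1\colon\f{14}{15}$;\ \ $3\x5_2\colon\f{11}{15}$;\ \
$3^2\x5_1\colon\f4{15}$;\ \ $3^2\x5_2\colon\f1{15}$;\ \ $5_1^2\colon\f15$;\ \ $5_2^2\colon\f45$;\ \
$7_1\colon\f67,\f{13}7$;\ \ $7_2\colon\f57,\f{12}7$;\ \ $7_3\colon\f37,\f{10}7$;\ \
$3\x7_1\colon\f4{21}$;\ \ $3\x7_2\colon\f1{21}$;\ \ $3\x7_3\colon\f{16}{21}$;\ \ $5_1\x7_3\colon\f1{35}$;\ \ $5_2\x7_2\colon\f4{35}$;\ \
$9_1\colon\f19,\f{10}9$;\ \ $9_2\colon\f79$;\ \ $9_4\colon\f49$;\ \ $3\x9_2\colon\f19$;\ \
$11_1\colon\f4{11}$;\ \ $11_2\colon\f1{11}$;\ \ $11_4\colon\f3{11}$&43\\
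$2^*$&$\ZZ/2$&$2^2\x6^2$&$(0,1,1,4)$&$\f13$&$\f{28}3$&
$\no\colon\f13,\f43,\f73,\f{10}3$;\ \ $3\colon\f23,\f53$;\ \ $3^2\colon1^\dagger$;\ \ $3^3\colon\f13{}^\dagger$;\ \
$5_1\colon\f{14}{15}$;\ \ $5_2\colon\f{11}{15}$;\ \ $3\x5_1\colon\f4{15}$;\ \ $3\x5_2\colon\f1{15}$;\ \
$7_1\colon\f4{21}$;\ \ $7_2\colon\f1{21}$;\ \ $7_3\colon\f{16}{21}$;\ \ $9_2\colon\f19$&16\\
$2^*$&$\ZZ/2$&$2^5\x6$&$(0^5,4)$&$\f23$&$\f{32}3$&
$\no\colon\f23,\f53,\f83,\f{11}3$;\ \ $3\colon1,2$;\ \ $3^2\colon\f13,\f43$;\ \ $3^3\colon\f23$;\ \
$5_1\colon\f4{15},\f{19}{15}$;\ \ $5_2\colon\f1{15},\f{16}{15},\f{31}{15}$;\ \ $3\x5_1\colon\f35$;\ \ $3\x5_2\colon\f25$;\ \
$7_1\colon\f{11}{21}$;\ \ $7_2\colon\f8{21},\f{29}{21}$;\ \ $7_3\colon\f2{21},\f{23}{21}$;\ \ $9_2\colon\f49$;\ \ $9_4\colon\f19$&23\\
$2^*$&$\ZZ/2$&$2^3\x10_3$&$(0^3,2)$&$\f15$&$\f{48}5$&
$\no\colon\f15,\f65,\f{11}5,\f{16}5$;\ \ $3\colon\f8{15},\f{23}{15},\f{38}{15}$;\ \ $3^2\colon\f{13}{15}$;\ \ $3^3\colon\f15$;\ \
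$5_1\colon\f45$;\ \ $5_2\colon\f35,\f85$;\ \ $3\x5_1\colon\f2{15}$;\ \ $7_1\colon\f2{35}$;\ \ $7_2\colon\f{32}{35}$;\ \ $7_3\colon\f{22}{35}$&16\\
$2^*$&$\ZZ/4$&$2^2\x4^4$&$(0,1,0,0,3,3)$&$0$&$6$&$\no\colon1,2$;\ \ $3\colon\f13$;\ \ $5_2\colon\f25$&4\\
$2^*$&$\ZZ/4$&$2^2\x4^4$&$(0,1,0,2,1,3)$&$\f12$&$6$&$\no\colon\f12,\f32$;\ \ $3\colon\f56$;\ \ $3^2\colon\f16$;\ \ $5_1\colon\f1{10}$&5\\
$2^*$&$\ZZ/4$&$2^2\x4\x12_5$&$(0^3,4)$&$\f13$&$\f{16}3$&$\no\colon\f13,\f43$;\ \ $3\colon\f23$&3\\
$2$&$\ZZ/3$&$3^6$&$(1^3,2^3)$&$0$&$8$&$\no\colon1,2$;\ \ $3\colon\f13,\f43$;\ \ $3^2\colon\f23{}^\dagger$;\ \ $5_1\colon\f35$;\ \ $5_2\colon\f25$&7\\
$2$&$\ZZ/3$&$9_1^2$&$(3,6)$&$\f29$&$\f{56}9$&$\no\colon\f29,\f{11}9,\f{20}9$;\ \ $3\colon\f59$&4\\
$2$&$\ZZ/3$&$9_2^2$&$(3,6)$&$\f59$&$\f{56}9$&$\no\colon\f59,\f{14}9$;\ \ $3\colon\f89$;\ \ $3^2\colon\f29$;\ \ $5_1\colon\f7{45}$&5\\
$2$&$\ZZ/3$&$9_4^2$&$(3,6)$&$\f89$&$\f{56}9$&$\no\colon\f89,\f{17}9$;\ \ $3\colon\f29,\f{11}9$;\ \ $5_1\colon\f{22}{45}$;\ \ $5_2\colon\f{13}{45}$&6\\
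$2$&$\ZZ/5$&$5_1^4$&$(1,2,3,4)$&$\f25$&$\f{24}5$&$\no\colon\f25,\f75$;\ \ $3\colon\f{11}{15}$&3\\
$2$&$\ZZ/5$&$5_2^4$&$(1,2,3,4)$&$\f35$&$\f{24}5$&$\no\colon\f35,\f85$&2\\
$2$&$\ZZ/5$&$5_1^2\x5_2^2$&$(1,4,1,4)$&$0$&$\f{24}5$&$\no\colon1$;\ \ $3\colon\f13$&2
\end{longtable}
}

\end{document}
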